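\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Lambda invariants at arbitrary CM points]{The lambda invariants and their differences at arbitrary CM points}
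\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 11F27, 11G50}

\begin{abstract}
We factor $\lambda(\tau)$ and $1-\lambda(\tau)$ at every CM point $\tau$ of $X(2)$, and so decide exactly when they are integers or units. We then study differences of CM values, for discriminants that need not be fundamental or coprime. Using higher Green functions, we show that $\lambda(\frac{d_1+\sqrt{d_1}}2)-\lambda(\frac{d_2+\sqrt{d_2}}2)$ is never a unit. Finally, we bound the norm of an arbitrary difference from below in terms of heights, effectively and with the best possible constant. It follows that only finitely many differences are units.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The CM values of the $j$-invariant are algebraic integers, and neither they nor their differences are ever units \cite{BHK,Li}. How much of this survives on $X(2)$? We use the Hauptmodul
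\[
\lambda(\tau)=-\frac1{16}q^{-\frac12}\prod_{n\ge1}\Big(\frac{1-q^{n-\frac12}}{1+q^n}\Big)^8,\qquad q=e^{2\pi i\tau},
\]
for which
\begin{equation}\label{eq:lam}
\lambda(\tau+1)=1-\lambda(\tau),\qquad \lambda(-1/\tau)=\frac1{\lambda(\tau)},\qquad j=\frac{256(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2}.
\end{equation}
For a fundamental discriminant $d$, Yang, Yin and Yu proved that $\lambda_0=\lambda(\frac{d+\sqrt d}2)$ is integral, and found units among $\lambda_0$, $1-\lambda_0$ and $16/(\lambda_0(1-\lambda_0))$ \cite[Theorem 1.1]{YYY}. For two coprime fundamental discriminants they factored the norm of the difference of these values \cite[Theorem 1.4]{YYY}, in the manner of Gross and Zagier \cite{GZ}.

Our first result settles the integrality question at all CM points. A CM point $\tau\in\HH$ is the root of a unique primitive positive definite form $[a,b,c]$. Let $d=b^2-4ac$, let $2^s$ be the exact power of $2$ in the conductor of $d$, and put
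\[
\kappa(d)=\begin{cases}
4&\text{if $2$ splits in }\Q(\sqrt d),\\
4-4\cdot2^{-s}&\text{if $2$ is inert in }\Q(\sqrt d),\\
4-3\cdot2^{-s}&\text{if $2$ ramifies in }\Q(\sqrt d).
\end{cases}
\]

\begin{theorem}\label{thm:int}
Let $\tau$ be any CM point. Then $\lambda(\tau)$ and $1-\lambda(\tau)$ are units away from $2$. Let $\fP$ be a prime of $\overline\Q$ above $2$, with valuation $v$ normalized by $v(2)=1$.
\begin{enumerate}
\item $\lambda(\tau)$ and $\bar\tau^2$ have the same reduction modulo $\fP$ in $\PP^1(\overline\F_2)$.
\item $v(\lambda(\tau))=\kappa(d)\sgn v(\bar\tau)$ and $v(1-\lambda(\tau))=\kappa(d)\sgn v(1-\bar\tau)$.
\end{enumerate}
In particular, $\lambda(\tau)$ is integral if and only if $a$ is odd, $\lambda(\tau)$ is a unit if and only if $ac$ is odd, and $1-\lambda(\tau)$ is a unit if and only if $a(a+b+c)$ is odd.
\end{theorem}

For example, $\kappa(-16)=\frac52$ and $\lambda(2i)=-2^{5/2}(3+2\sqrt2)$. The case $a=1$ with $d$ fundamental gives \cite[Theorem 1.1]{YYY}. The points $\sqrt{-n}$ with $4\nmid n$ go back to Weber's class invariants; see \cite{BCZ}.

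For the rest of the paper, $\tau_1$ and $\tau_2$ are CM points that are distinct in $Y(2)=\Gamma(2)\backslash\HH$. We write $d_i$ for their discriminants, $k_i=\Q(\sqrt{d_i})$, $D=d_1d_2$ and $\lambda_i=\lambda(\tau_i)$. Unlike a difference of singular moduli, $\lambda_1-\lambda_2$ can be a unit. Indeed, Weber's value $\mathfrak f(\sqrt{-5})^4=1+\sqrt5$ gives
\begin{equation}\label{eq:example}
\lambda\Big(\frac{1+\sqrt{-5}}2\Big)-\lambda\Big(\frac{1+\sqrt{-1}}2\Big)=\sqrt{-2-\sqrt5}.
\end{equation}
Here both values reduce to $\infty$ above $2$. We say that $\tau_1$ and $\tau_2$ \emph{meet} if $\lambda_1$ and $\lambda_2$ have the same reduction in $\PP^1$ modulo some prime of $\overline\Q$.

\begin{theorem}\label{thm:meet}
Assume that $k_1=k_2$ or that $8\nmid\gcd(d_1,d_2)$. Then $\tau_1$ and $\tau_2$ meet. In particular, if one of $\lambda_1,\lambda_2$ is integral, then $\lambda_1-\lambda_2$ is not a unit.
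\end{theorem}

When $8\mid d$, Theorem \ref{thm:int} shows that $\lambda(\frac{d+\sqrt d}2)$ lies in every prime above $2$. So the points considered in \cite{YYY} need no hypothesis.

\begin{corollary}
For any two negative discriminants $d_1\ne d_2$, the algebraic integer $\lambda(\frac{d_1+\sqrt{d_1}}2)-\lambda(\frac{d_2+\sqrt{d_2}}2)$ is not a unit.
\end{corollary}

Our last theorem concerns the size of the norm, for all pairs. Let $\hgt$ be the absolute logarithmic height, and put
\[
\mathcal N=\frac{\log|\norm_{\Q(\lambda_1,\lambda_2)/\Q}(\lambda_1-\lambda_2)|}{[\Q(\lambda_1,\lambda_2):\Q]},\qquad H=\hgt(\lambda_1)+\hgt(\lambda_2).
\]
Trivially $|\mathcal N|\le H+\log2$.

\begin{theorem}\label{thm:size}
For every $\varepsilon>0$ there is an effectively computable $C(\varepsilon)$ such that
\[
\mathcal N\ge\big(\tfrac14-\varepsilon\big)H-C(\varepsilon)
\]
for all pairs of distinct CM points of $Y(2)$. The constant $\frac14$ is optimal: $\mathcal N/H\to\frac14$ along the pairs $(3\tau,\tau)$. It can be replaced by $1$ for pairs whose elliptic curves have no isogeny of degree at most $C(\varepsilon)$ between them.
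\end{theorem}

Thus $\mathcal N\sim H$ as $D\to\infty$ with $k_1\ne k_2$, which includes the range of \cite[Theorem 1.4]{YYY}.

\begin{corollary}\label{cor:finite}
One has $\mathcal N\ge\frac1{18}\log D-C$ with an effective absolute constant $C$. Hence $\lambda_1-\lambda_2$ is a unit for only finitely many pairs, and all but finitely many pairs meet. Both exceptional sets are effectively computable.
\end{corollary}

We have not computed these two sets. So we leave open whether the hypothesis of Theorem \ref{thm:meet} is needed, and whether \eqref{eq:example} is the only unit up to conjugation and sign.

The closest earlier result for $\lambda$ is due to Herrero, Menares and Rivera-Letelier \cite[Theorem A]{HMR}. They obtain finiteness, even for $S$-units, but with one of the two points fixed and without an effective bound.

The proof of Theorem \ref{thm:meet} starts from an idea of Li \cite{Li}: the coefficients that factor the norm also compute the CM value of a higher Green function, which cannot vanish. Two new problems arise in level $2$. The formulas contain extra terms at the prime $2$, and the cusp form $\eta^{12}$ obstructs the weight $6$ identity used in level $1$. When $k_1=k_2$ we use weight $4$ instead. When $k_1\ne k_2$, the Galois action gives a second difference to work with. Either it cancels the obstruction, or we combine the level $1$ identities of weights $2$, $6$, $10$ and $14$ through a non-negative polynomial, as in Delsarte's linear programming method. The proof of Theorem \ref{thm:size} follows the strategy of \cite{Hab,BHK}. Its additional task is to control the conjugates for which both points approach the same cusp; these account for the constant $\frac14$.

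In Section \ref{sec:int} we prove Theorem \ref{thm:int}. Section \ref{sec:cm} reviews the CM value formulas. Theorem \ref{thm:meet} is proved in Section \ref{sec:meet}, using an inequality from the appendix, and Theorem \ref{thm:size} in Section \ref{sec:size}.

\section{The integrality of $\lambda$ at an arbitrary CM point}\label{sec:int}

By \eqref{eq:lam}, all six $\lambda$-invariants are integral over $\Z[\frac12][j]$. This gives the first claim of Theorem \ref{thm:int}. Fix $\fP\mid2$.

\begin{lemma}\label{lem:inert}
If $d\equiv5\pmod8$, then $\lambda(\tau)\equiv\tau\equiv\bar\tau^2\pmod\fP$, and this residue is a primitive cube root of unity.
\end{lemma}

\begin{proof}
Here $a,b,c$ are odd, so $\tau$ reduces to a primitive cube root of unity $\zeta$, and $\bar\tau$ to $\zeta^2$. Choose a Weierstrass model of $\C/(\Z+\Z\tau)$ with good reduction at $\fP$. The reduction is supersingular, so the point $P=\frac12$ lies in the formal group. In the standard parameter $t$ we have $x=t^{-2}(1+\cdots)$ and $[\alpha](t)=\alpha t+\cdots$, with integral coefficients. Hence $x(\alpha P)/x(P)\equiv\alpha^{-2}$ for every endomorphism $\alpha$ prime to $2$. Taking $\alpha=a\tau$ and $1+a\tau$ gives
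\[
\lambda(\tau)=\frac{\wp(\frac{1+\tau}2)-\wp(\frac12)}{\wp(\frac{1+\tau}2)-\wp(\frac\tau2)}\equiv\frac{\zeta^{-4}-1}{\zeta^{-4}-\zeta^{-2}}=\zeta.\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{thm:int}.} We follow valuations along $2$-isogenies, as in the theory of quasi-canonical liftings \cite{Gross}. For CM lattices $\Lambda'\subset\Lambda$ of index $2$ put $\omega(\Lambda,\Lambda')=2^{12}\Delta(\Lambda')/\Delta(\Lambda)$. Then
\begin{equation}\label{eq:edge}
\omega(\Lambda,\Lambda')\,\omega(\Lambda',2\Lambda)=2^{12}.
\end{equation}
For $\Lambda=\Z+\Z\tau$ the three values of $\omega$ are
\[
\frac{-16}{\lambda(1-\lambda)},\qquad\frac{16\lambda^2}{1-\lambda},\qquad\frac{16(1-\lambda)^2}{\lambda},
\]
and the first belongs to $\Lambda_\infty=\Z+2\Z\tau$. Put $k(\Lambda)=\max\{v(\lambda),v(1-\lambda),-v(\lambda)\}\ge0$. The three valuations are $4+2k$, $4-k$, $4-k$ in some order. If $k>0$, call the sublattice with valuation $4+2k$ \emph{special}. Then $v(\lambda)<0$ if and only if $\Lambda_\infty$ is special. Call $\Lambda'$ \emph{descending} if its conductor is twice that of $\Lambda$.

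We claim that $k(\Lambda)=\kappa(d)$ and that descending sublattices are never special. Suppose first that $s=0$. If $2$ is inert, Lemma \ref{lem:inert} gives $k=0$. Otherwise let $\fp$ be an ideal of norm $2$ in the order of $\Lambda$. It is classical that $\Delta(\Lambda)/\Delta(\fp\Lambda)$ generates $\fp^{12}$ \cite[Section 4.2]{Schertz}, so $\omega(\Lambda,\fp\Lambda)$ generates $\bar\fp^{12}$. If $2$ ramifies, then $\fp\Lambda$ is special and $k=1$. If $2$ splits and $\fP\mid\bar\fp$, then $\fp\Lambda$ is special and $k=4$.

A lattice $\Lambda'$ with $s\ge1$ is a descending sublattice of some $\Lambda$. By induction and \eqref{eq:edge}, $v(\omega(\Lambda',2\Lambda))=8+k(\Lambda)>4$. So $2\Lambda$ is the special sublattice of $\Lambda'$, and $4-k(\Lambda')=\frac12(4-k(\Lambda))$. This proves the claim.

Now let $d\not\equiv5\pmod8$, so that $\kappa(d)>0$. We show that
\begin{equation}\label{eq:pole}
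v(\lambda(\tau))<0\iff v(\bar\tau)<0.
\end{equation}
Since $2\tau$ is a root of $[a,2b,4c]$, the lattice $\Lambda_\infty$ is descending exactly when $a$ is odd, and then both sides of \eqref{eq:pole} fail. If $a$ and $d$ are even, then $\Lambda_\infty$ is the only sublattice that is not descending, and $c$ is odd, so both sides hold. If $a$ is even and $d$ is odd, then $\Lambda_\infty=\fp\Lambda$ with $\fp=(2,a\bar\tau)$, and both sides say that $\fP\nmid\fp$.

Applying \eqref{eq:pole} also to $-1/\tau$ and $-1/(\tau-1)$ gives (2). It gives (1) as well, because $\bar\tau$ reduces to a point of $\PP^1(\F_2)$. The case $d\equiv5\pmod8$ is Lemma \ref{lem:inert}. Finally, $\bar\tau$ is integral at every $\fP\mid2$ exactly when $a$ is odd. The same remark for $1/\bar\tau$ and $1/(1-\bar\tau)$ gives the criteria for units.\qed

\section{Higher Green functions and the CM value formulas}\label{sec:cm}

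For a function $\Phi$ on $Y(2)^2$, we write $\av\Phi$ for its average over the Galois conjugates $(z_1,z_2)$ of $(\tau_1,\tau_2)$ over $\Q$. Thus $\mathcal N=\av{\log|\lambda(z_1)-\lambda(z_2)|}$.

\subsection{Big and small CM cycles}

Let $V=M_2(\Q)$ and $L=M_2(\Z)$. The lattice $L$ is unimodular for $(v,w)=\det(v+w)-\det v-\det w$. For $N=1,2$, the quadratic form $\det/N$ makes $NL$ an even lattice with dual $L$, and the associated Shimura variety is $Y(N)^2$ \cite[Section 3.1]{YYY}.

Let $g_i=[a_i,b_i,c_i]$ be the form of $\tau_i$, and $\OO_i$ its order. If $g_1\circ v=[a,b,c]$, put
\[
x(v)=2ac_2+2a_2c-bb_2,\qquad\theta(v)=\tfrac12\big(x(v)+\sqrt D\det v\big).
\]
The real matrices with $v\tau_2=\tau_1$ span a positive plane $V^+$. Let $V^-$ be its orthogonal complement, and $v^+$ the projection of $v$ to $V^+$. Direct calculation gives
\begin{equation}\label{eq:proj}
\begin{gathered}
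\sqrt D\det v^+=\theta(v),\qquad x(1)=\sqrt D\cosh\dist(\tau_1,\tau_2),\\
\tfrac14\big(x(v)^2-D(\det v)^2\big)=\operatorname{Res}(g_1\circ v,g_2).
\end{gathered}
\end{equation}

If $k_1=k_2$, then $V^\pm$ are rational. By Shimura reciprocity, the small CM cycle of $V^-$ is a multiple of the Galois orbit of $(\tau_1,\tau_2)$.

If $k_1\ne k_2$, put $E=k_1k_2$ and $F=\Q(\sqrt D)$. The points $\tau_i$ give embeddings $\iota_i:k_i\to M_2(\Q)$, which make $V$ an $E$-line. It carries the $F$-quadratic form $Q_F=\theta/(N\sqrt D)$, whose trace is $\det/N$. Its big CM cycle is the sum of the conjugates of the $T(\A_f)$-orbit of $(\tau_1,\tau_2)$, where $T$ is the torus of pairs $(t_1,t_2)\in k_1^\times\times k_2^\times$ with equal norms. This cycle is again a multiple of the Galois orbit, by the next lemma (see \cite[Section 3.2]{Li} for level $1$).

\begin{lemma}\label{lem:orbit}
The $T(\A_f)$-orbit of $(\tau_1,\tau_2)$ in $Y(2)^2$ is its Galois orbit over $E$.
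\end{lemma}

\begin{proof}
An idele $s$ of $E$ acts through $(s_1,s_2)=(\norm_{E/k_1}s,\norm_{E/k_2}s)\in T(\A_f)$. Given $(t_1,t_2)\in T(\A_f)$, Hilbert's Theorem 90 for $E/F$ gives $t_1/t_2=z/\bar z$. Let $s$ be the conjugate of $z$ over $k_1$. Then $s_1/s_2=z/\bar z$. So $t_1/s_1=t_2/s_2$ lies in $\A_f^\times=\Q^\times\hat\Z^\times$, which acts trivially on $Y(2)$.
\end{proof}

\subsection{Incoherent Eisenstein series}

Let $W=(V,Q_F)$ if $k_1\ne k_2$. If $k_1=k_2$, let $F=\Q$ and $W=V^-$, with $Q_F=\det/N$. Let $\phi=\otimes_p\phi_p$ be the characteristic function of a coset of a lattice in $W\otimes\A_f$, and $E(\tau,s,\phi)$ the incoherent Eisenstein series of weight one attached to it. We denote by $-b(t,\phi)$ the $t$-th coefficient of the holomorphic part of $E'(\tau,0,\phi)$. For $t\ne0$, the sign in the next lemma was observed in \cite[Section 3.1]{Li}.

\begin{lemma}\label{lem:coef}
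\begin{enumerate}
\item Let $t$ be totally positive with $b(t,\phi)\ne0$. Then there is exactly one finite prime $\fp$ of $F$ at which $W$ does not represent $t$, and $b(t,\phi)\in\Q_{>0}\log\norm\fp$. Moreover, $Q_F(v)-t\in\partial_F^{-1}\otimes\Z_2$ for some $v$ in the support of $\phi_2$.
\item If $\phi_p(0)=0$, then $b(0,\phi)\in\Q_{\ge0}\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $\fp$ of norm $m$, we have $\max(1,|b|_\fp)^{-s}=(1-m^{-s})\sum_{n\ge0}m^{-ns}\mathbf 1_{\fp^{-n}}(b)$. So the local Whittaker function, divided by the Weil index, is a positive constant times
\begin{equation}\label{eq:whit}
(1-m^{-s})\sum_{n\ge0}m^{n(1-s)}\int_{Q_F(v)-t\in\fp^n\partial_F^{-1}}\phi_\fp(v)\,dv.
\end{equation}
(If $p$ splits in $F$, first write $\phi_p$ as a sum of products of characteristic functions.) This is non-negative for $s>0$. Hence so is its value at $s=0$, and so is its derivative there if the value vanishes.

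For totally positive $t$, the coefficient vanishes unless there is exactly one prime $\fp$ as in (1). It is then a positive multiple of the derivative at $\fp$ times the values at the other primes, and it lies in $\Q\log\norm\fp$; see \cite[Proposition 4.6]{BKY} and \cite[Section 3.1]{Li}. Thus (1) follows from \eqref{eq:whit}.

For (2), let $\widetilde W(s,\phi)$ be the product of the normalized local factors at $t=0$, almost all of which equal $1$. By \cite[Remark 4.3]{YYY}, whose computation also applies to $F=\Q$, we have $\widetilde W(0,\phi)=\phi(0)$, and $b(0,\phi)=\widetilde W'(0,\phi)$ when $\phi(0)=0$. Divide the factor at $p$ by the corresponding factor for a lattice. The quotient lies in $\Q(p^{-s})$, is non-negative for $s>0$, and takes the value $\phi_p(0)$ at $s=0$. This gives (2).
\end{proof}

\subsection{Brief review of the CM value formulas}

Let $P_n$ and $Q_n$ be the Legendre functions of the first and second kind. For $\gamma\in\SL_2(\Z/N)$ and $n\ge1$ put
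\[
G_{n,\gamma}(z_1,z_2)=\sum_{\substack{\beta\in\PSL_2(\Z)\\ \beta\equiv\gamma\ (N)}}Q_n\big(\cosh\dist(z_1,\beta z_2)\big)>0.
\]
Let $\phi_\gamma$ be the characteristic function of $\gamma+N\hat L$. We define finitely supported measures on $[-1,1]$, writing $[t]$ for the unit mass at $t$. If $k_1\ne k_2$, put
\[
\nu_\gamma=\sum_{x\in\Q,\ x^2<D}b\Big(\frac{x+\sqrt D}{2N\sqrt D},\phi_\gamma\Big)\Big[\frac x{\sqrt D}\Big].
\]
If $k_1=k_2$, we consider only $N=2$ and $\gamma=1$, and put
\[
\nu_1=\sum_{u\in V^+(\Q),\ \det u\le1}b\Big(\frac{1-\det u}2,\phi_1(u+\cdot)\Big)[2\det u-1].
\]
When $\det u=1$ we have $\phi_1(u)=0$, because $\tau_1\ne\tau_2$ in $Y(2)$. So by Lemma \ref{lem:coef}, each coefficient in either sum is a non-negative rational multiple of the logarithm of a prime.

\begin{theorem}[\cite{Schofer,BKY,BEY}]\label{thm:cm}
There is a rational number $c>0$, independent of $n$ and $\gamma$, with the following properties.
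\begin{enumerate}
\item For $N=1$, $\av{\log|j(z_1)-j(z_2)|}=c\int d\nu_1$. For $N=2$,
\[
\av{\log|\lambda(z_1)-\lambda(\gamma z_2)|}-c\int d\nu_\gamma\in\Q\log2.
\]
\item Let $n\ge1$, with $n$ even if $k_1\ne k_2$, and let $S\subset\SL_2(\Z/N)$. Suppose that $q^{-1/N}\sum_{\gamma\in S}\phi_\gamma$ is the principal part of a weakly holomorphic form of weight $-2n$ for the Weil representation of $NL$. Then
\[
\sum_{\gamma\in S}\av{G_{n,\gamma}}=-c\sum_{\gamma\in S}\int P_n\,d\nu_\gamma.
\]
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 5.2]{BKY} for big cycles and \cite[Theorem 1.1]{Schofer} for small ones. It is applied to the Borcherds products $j(z_1)-j(z_2)$ and $\lambda(z_1)-\lambda(z_2)$. By \cite[Proposition 3.5]{YYY}, the input form of the latter has principal part $q^{-1/2}\phi_1$ and no constant term on the zero coset. Its other constant terms contribute to $\Q\log2$, by Lemma \ref{lem:coef}(2). Part (2) is \cite[Theorems 5.4 and 5.10]{BEY}, with the Rankin--Cohen brackets written as Legendre polynomials as in \cite[Section 3]{Li}. It originates in \cite{GKZ}.

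\begin{remark}
Since the sign in (2) matters below, we give two examples. For $N=1$ and $(d_1,d_2)=(-3,-4)$, the measure $c\nu_1$ has mass $3\log3$ at $0$ and $3\log2$ at each of $\pm1/\sqrt3$, and $\av{G_{2,1}}=\frac32\log3$. For the two points of discriminant $-3$ on $Y(2)$, it has mass $\frac12\log3$ at $-1$, and $\av{G_{1,1}}=\frac12\log3$.
\end{remark}

\begin{lemma}\label{lem:adm}
The weakly holomorphic form in Theorem \ref{thm:cm}(2) exists in these cases:
\begin{enumerate}
\item $N=1$ and $n=2,4,6$;
\item $N=2$ and $n=1$;
\item $N=2$, $n=2$ and $S=\{1,\gamma\}$ with $\gamma$ of order $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality \cite{Bor}, it suffices that the principal part pair to zero with all cusp forms of weight $2n+2$ for the dual representation. Their components are cusp forms for $\Gamma(N)$, and there are none in cases (1) and (2).

In case (3), such a form is $\eta^{12}w$ for a function $w$ on $M_2(\F_2)$. The transformation laws of $\eta^{12}$ show that $w$ vanishes on singular matrices and is an eigenvector of the Fourier transform. Let $U$ be the plane of matrices killing the non-zero vector fixed by $\gamma$. Then $U=U^\perp$, and $w$ vanishes on $U$. By Poisson summation, $w$ sums to zero over $1+U$. The invertible elements of $1+U$ are $1$ and $\gamma$, so $w(1)+w(\gamma)=0$.
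\end{proof}

\section{Proof of Theorem \ref{thm:meet}}\label{sec:meet}

Suppose that $\tau_1$ and $\tau_2$ do not meet. Then $\mathcal N\in\Q\log2$. Logarithms of primes are linearly independent over $\Q$, so Theorem \ref{thm:cm}(1) shows:
\begin{equation}\label{eq:only2}
\text{for $N=2$, every coefficient in the sum defining $\nu_1$ lies in $\Q_{\ge0}\log2$.}
\end{equation}

\subsection{The case $k_1=k_2$}

Put $L^\pm=L\cap V^\pm$. No $u\in L^+$ is congruent to $1$ modulo $2$. Otherwise $\bar\tau_1=u\bar\tau_2$ would have the same reduction as $\bar\tau_2$ above $2$, and the points would meet by Theorem \ref{thm:int}(1). The images of $L^+$ and $L^-$ in $L/2L$ are orthogonal complements of each other. Hence $(1,w)$ is odd for some $w\in L^-$.

Suppose that some $u$ with $\det u<1$ contributes to $\nu_1$. Then $u=v^+$ for some $v\in1+2M_2(\Z_2)$. As $(v,w)$ is odd, Hensel's lemma gives $s\in\Z_2$ with
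\[
\det(v+2sw)=\det v+2s(v,w)+4s^2\det w=1.
\]
So $W\otimes\Q_2$ represents $\frac12(1-\det u)$. By Lemma \ref{lem:coef}(1), the coefficient is a positive rational multiple of $\log p$ with $p$ odd, against \eqref{eq:only2}. Thus $\nu_1$ is supported at the point $1$. Now Theorem \ref{thm:cm}(2) and Lemma \ref{lem:adm}(2) give $\av{G_{1,1}}\le0$, a contradiction.

\subsection{The case $k_1\ne k_2$}

\begin{lemma}\label{lem:zero}
If $k_1\ne k_2$ and the points do not meet, then $\operatorname{Res}(g_1,g_2)$ is odd, and $\nu_1=0$ for $N=2$.
\end{lemma}

\begin{proof}
The Galois group of $E/\Q$ permutes the roots of $g_1$ and of $g_2$ independently. So a common root modulo $2$ would give $\bar\tau_1\equiv\bar\tau_2$ at some $\fP\mid2$, and the points would meet. Hence the resultant is odd.

Suppose that $x$ contributes to $\nu_1$, and put $\theta=\frac12(x+\sqrt D)$. By Lemma \ref{lem:coef}(1), there is $v\in1+2M_2(\Z_2)$ with
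\[
\theta-\theta(v)\in2\sqrt D\,\partial_F^{-1}\otimes\Z_2\subset2R,\qquad R=\Z\Big[\frac{D+\sqrt D}2\Big]\otimes\Z_2.
\]
By \eqref{eq:proj}, $\theta(v)$ is an element of $R$ of odd norm. So $\theta(v)$ and $\theta$ lie in $R^\times$.

For $\xi\in R^\times$ we have $\prod_{\fp\mid2}\chi_{E/F,\fp}(\xi)=(d_i,\norm\xi)_2$ for $i=1,2$, and we claim that this Hilbert symbol is $1$. This is clear if some $d_i$ is odd. If $d_i=-4n_i$ for both $i$, then $\norm\xi=y^2-4n_1n_2z^2$ with $y$ odd. So either $\norm\xi\equiv1\pmod8$, or $\norm\xi\equiv5\pmod8$ and $n_1$ is odd. The symbol is $1$ in both cases.

The space $W_\fp$ represents $\theta/(2\sqrt D)$ exactly when $\chi_{E/F,\fp}(\theta/\theta(v))=1$. So this fails at an even number of primes $\fp\mid2$. The unique prime of Lemma \ref{lem:coef}(1) is therefore odd, against \eqref{eq:only2}.
\end{proof}

\begin{lemma}\label{lem:second}
Assume in addition that $8\nmid\gcd(d_1,d_2)$. Then there is $\gamma\ne1$ in $\SL_2(\F_2)$ such that $\tau_1$ and $\gamma\tau_2$ do not meet, and such that $\gamma$ has order $2$ or $\kappa(d_1)+\kappa(d_2)\ge3$.
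\end{lemma}

\begin{proof}
Let $u_i\in(\OO_i\otimes\Z_2)^\times$ have equal norms, and let $\gamma_i$ be the reduction of $\iota_i(u_i)$ modulo $2$. By Lemma \ref{lem:orbit}, the pair $(\gamma_1^{-1}\tau_1,\gamma_2^{-1}\tau_2)$ is conjugate to $(\tau_1,\tau_2)$. The group $\SL_2(\F_2)$ acts on $\lambda$ through $\operatorname{PGL}_2(\Z)$. So $\tau_1$ and $\gamma\tau_2$ do not meet, where $\gamma=\gamma_1\gamma_2^{-1}$.

If $u_i\not\equiv1\pmod2$, then the fixed points of $\gamma_i$ in $\PP^1(\overline\F_2)$ are the roots of $g_i$. Such a unit exists unless $d_i\equiv1\pmod8$, and then $\gamma_i$ has order $2$ for even $d_i$ and order $3$ for odd $d_i$. Since the resultant is odd, $\gamma\ne1$ as soon as some $u_i\not\equiv1\pmod2$. For the same reason, $d_1$ and $d_2$ are not both $1$, nor both $5$, modulo $8$. Up to exchanging the points, three cases remain.

(i) $d_1$ is odd and $d_2\not\equiv1\pmod8$. The norm maps $(\OO_1\otimes\Z_2)^\times$ onto $\Z_2^\times$, so we may take $u_2\not\equiv1$. If $\gamma$ has order $3$, then $d_2\equiv5$ and $d_1\equiv1\pmod8$, so $\kappa(d_1)=4$.

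(ii) $d_1=-4n$ with $n\equiv3\pmod4$, and $d_2$ is even. The norm $y^2+nz^2$ again represents all $2$-adic units, so we may take $u_2\not\equiv1$. Here $\kappa(d_1)\ge2$ and $\kappa(d_2)\ge1$.

(iii) $d_1=-4n$ with $n\equiv1\pmod4$. The equation $y^2+nz^2=1$ has a solution in $\Z_2$ with $z$ odd. Take $u_1=y+z\sqrt{-n}$ and $u_2=1$. Then $\gamma$ has order $2$.
\end{proof}

Suppose first that $\gamma$ has order $2$. The isometry $v\mapsto v\gamma^{-1}$ identifies $\nu_\gamma$ with the measure $\nu_1$ of the pair $(\tau_1,\gamma\tau_2)$. So $\nu_1=\nu_\gamma=0$ by Lemma \ref{lem:zero}. Theorem \ref{thm:cm}(2) and Lemma \ref{lem:adm}(3) give $\av{G_{2,1}}+\av{G_{2,\gamma}}=0$, a contradiction.

Suppose now that $\gamma$ has order $3$. We pass to $N=1$ and use the polynomial
\begin{equation}\label{eq:Pi}
\Pi(t)=\tfrac58t^2(7t^2-3)^2=1+\tfrac{10}3P_2(t)+\tfrac{39}{11}P_4(t)+\tfrac{70}{33}P_6(t).
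\end{equation}
Put $G=\frac{10}3G_{2,1}+\frac{39}{11}G_{4,1}+\frac{70}{33}G_{6,1}$. Since $\int\Pi\,d\nu_1\ge0$, Theorem \ref{thm:cm} and Lemma \ref{lem:adm}(1) give
\begin{equation}\label{eq:LP}
\av{G-\log|j(z_1)-j(z_2)|}\le0.
\end{equation}
Next put
\[
\ell(z_1,z_2)=\log|\lambda(z_1)-\lambda(z_2)|-\frac13\sum_{i=1}^2\log|\lambda(z_i)(1-\lambda(z_i))|.
\]
At every finite place, $|\lambda_1-\lambda_2|=\max(1,|\lambda_1|)\max(1,|\lambda_2|)$, because the points do not meet. Theorem \ref{thm:int} gives $|\lambda_i(1-\lambda_i)|=\max(1,|\lambda_i|)^3|2|^{\kappa(d_i)}$ there. The product formula yields
\[
\av{\ell(z_1,z_2)}=-\tfrac13\big(\kappa(d_1)+\kappa(d_2)\big)\log2\le-\log2,
\]
and the same holds for $\av{\ell(z_1,\gamma z_2)}$. Together with \eqref{eq:LP}, this contradicts the next proposition, which is proved in the appendix. Theorem \ref{thm:meet} follows.\qed

\begin{proposition}\label{prop:ineq}
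If $\gamma\in\SL_2(\F_2)$ has order $3$, then for all $z_1,z_2\in Y(2)$ with $j(z_1)\ne j(z_2)$,
\[
9\ell(z_1,z_2)+9\ell(z_1,\gamma z_2)+G(z_1,z_2)-\log|j(z_1)-j(z_2)|>-18\log2.
\]
\end{proposition}

\section{The size of the norm of $\lambda(\tau_1)-\lambda(\tau_2)$}\label{sec:size}

We may assume that $|d_1|\ge|d_2|$ and that $D$ is large. Fix $0<\epsilon<\frac1{10}$ and put $Y=D^\epsilon$. All estimates below are effective. The symbol $o(1)$ refers to $D\to\infty$ with $\epsilon$ fixed, and implied constants are absolute unless indicated. Let $h_i$ and $f_i$ be the class number and conductor of $\OO_i$. Let $n$ be the least degree of an isogeny between the two elliptic curves, with $n=\infty$ if $k_1\ne k_2$.

\subsection{The main term}

Let $y_i$ be the largest imaginary part in the $\SL_2(\Z)$-orbit of $z_i$. By Theorem \ref{thm:int} and \eqref{eq:lam},
\[
\hgt(\lambda_i)=\av{\log^+|\lambda(z_i)|}+O(1)=\tfrac16\hgt(j(\tau_i))+O(1)=\tfrac\pi3\av{y_i}+O(1).
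\]
By \cite[Proposition 4.3]{BHK}, $\hgt(j(\tau_i))\ge\frac3{\sqrt5}\log|d_i|-9.79$. Using also the principal form, we get
\begin{equation}\label{eq:H}
H\ge\frac{\log D}{2\sqrt5}-O(1),\qquad H\gg\av{y_i}\ge\frac{\sqrt{|d_i|}}{2h_i}.
\end{equation}

Let $\delta$ be the distance between $z_1$ and $z_2$ in $Y(2)$. Put $\mu=\min(y_1,y_2)$ if both points lie in the same one of the three cusp neighbourhoods $\{y>1\}$, and $\mu=0$ otherwise. Then
\[
\log^+|\lambda(z_1)|+\log^+|\lambda(z_2)|-\log|\lambda(z_1)-\lambda(z_2)|=\pi\mu+O(1+\log^+\delta^{-1}).
\]
Indeed, near $(\infty,\infty)$ the left side is $-\log|e^{\pi iz_1}-e^{\pi iz_2}|+O(1)$. The other two cusps follow by symmetry, and the rest of $X(2)^2$ by compactness. Hence
\begin{equation}\label{eq:main}
\mathcal N=H-\pi\av\mu+O\big(1+\av{\log^+\delta^{-1}}\big).
\end{equation}

\subsection{The Galois orbit}

Let $r_i(a)$ be the number of $b$ modulo $2a$ that occur in a primitive form $[a,b,c]$ of discriminant $d_i$. This function is multiplicative, and $r_i(p^m)\le2$ for $p\nmid f_i$. In general $r_i(a)\ll2^{\omega(a)}e_i(a)$, where $\omega(a)$ counts the prime factors of $a$ and $e_i(a)^2$ is the largest square dividing $\gcd(a,d_i)$.

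If $k_1\ne k_2$, apply Lemma \ref{lem:orbit} to $(t/\bar t,1)$ and $(1,t/\bar t)$. It shows that the image of the Galois orbit in $Y(1)^2$ is stable under the squares of each class group separately. By genus theory,
\begin{equation}\label{eq:fibre}
\text{with the other point fixed, $z_i$ is uniformly distributed on $\ge h_iD^{-o(1)}$ points.}
\end{equation}

If $k_1=k_2$, let $d_0$ and $h_0$ belong to the order $\OO_0$ of conductor $f_0=\gcd(f_1,f_2)$. Put $k=f_1f_2/f_0^2$ and $R=\sqrt D=k|d_0|$. Complex conjugation preserves $y_i$ and $\delta$, so we may work with the Galois orbit over $k_1$. Let $\Omega$ be its image in $Y(1)^2$. The two ring class fields intersect in that of $\OO_0$. So $|\Omega|=h_1h_2/h_0$, and the two projections have fibres of sizes $h_i/h_0=(f_i/f_0)D^{o(1)}$. By \eqref{eq:H},
\begin{equation}\label{eq:Omega}
R/\sqrt{|d_0|}\le|\Omega|\,H\,D^{o(1)}.
\end{equation}

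For a pair in $\Omega$, the lattice $(L^+,\det)$ is the lattice of isogenies with the degree form. Its class is therefore the same for all pairs. Locally it is the module of homomorphisms from $\OO_2$ to $\OO_1$, which is $(f_1/f_0)\OO_0$. So its form is $k$ times a primitive form of discriminant $d_0$ (compare \cite{Kani}). Hence $g_0=R\det$ is a primitive form of discriminant $d_0$ on the dual lattice $M$ of $L^+$. For $v\in L$ we have $v^+\in M$, and $g_0(v^+)=\theta(v)$ by \eqref{eq:proj}.

\begin{lemma}\label{lem:sub}
Let $e^2\mid D$. The set of $w\in M$ with $e^2\mid g_0(w)$ is a union of $D^{o(1)}$ sublattices. On each of them, the reduced form $[\alpha,\beta,\gamma]$ of $g_0$ satisfies $\alpha\ge e^2$ and $\gamma^2\ge\alpha\gamma\ge e^2|d_0|/4$.
\end{lemma}

\begin{proof}
Identify $(M,g_0)$ with $(\mathfrak a,\norm/\norm\mathfrak a)$, where $\mathfrak a$ is an invertible ideal of $\OO_0$ of norm prime to $e$. The set is the union of the $\mathfrak a\cap\mathfrak e$, where $\mathfrak e$ runs over the ideals of norm $e^2$ in the maximal order. Every integer in $\mathfrak e$ is divisible by $e$, so $\mathfrak a\cap\mathfrak e$ has index at least $e$ in $\mathfrak a$.
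\end{proof}

\subsection{Conjugates near the diagonal and near the cusps}

\begin{lemma}\label{lem:diag}
One has $\av{\log^+\delta^{-1}}\ll(\epsilon+o(1))H$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj}, $D\sinh^2\delta$ is a positive integer, so $\log^+\delta^{-1}\le\log D$. By \eqref{eq:H}, it suffices to show that the proportion of conjugates with $\delta<1/Y$ is at most $HY^{-1/2}D^{o(1)}$.

Let $k_1\ne k_2$, and fix $z_2$ in the standard fundamental domain. If the root of a form $[a,b,c]$ of discriminant $d_1$ is within $1/Y$ of $z_2$, then $b$ lies in a fixed interval of length $O(\sqrt{|d_1|}/Y)$. Each $b$ allows $D^{o(1)}$ values of $a$, since $a\mid b^2-d_1$. Now use \eqref{eq:fibre} and \eqref{eq:H}.

Let $k_1=k_2$. Choose lifts to $\HH$ at distance $\delta<1/Y$, and put $x=R\cosh\delta$. Then
\[
g_0(1^+)=\tfrac12(x+R)\in(R,R+R/Y^2].
\]
The two forms give a representation of $[d_1,-2x,d_2]$ by the ternary form $b^2-4ac$. By \cite[Proposition 3.4]{ELMV}, the number of classes of such representations is at most $e'D^{o(1)}$, where $e'^2$ is the largest square dividing $\gcd(d_1,2x,d_2)$. Put $e=e'/\gcd(e',2)$. Then $e^2$ divides both $R$ and $g_0(1^+)$, so $e\le\sqrt R/Y$.

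Counting row by row, a sublattice from Lemma \ref{lem:sub} contains
\[
\ll\big(\sqrt{R/\gamma}+1\big)\big(Y^{-1}\sqrt{R/\alpha}+1\big)
\]
vectors with value in the interval above. After multiplication by $e$, this is
\[
\ll\frac R{Y\sqrt{|d_0|}}+\frac{\sqrt R}Y+\frac{\sqrt{eR}}{|d_0|^{1/4}}+e\ll\frac R{\sqrt{Y|d_0|}},
\]
because $|d_0|\le R$. Sum over $e$ and the sublattices, and use \eqref{eq:Omega}.
\end{proof}

\begin{lemma}\label{lem:cusp}
One has $\av{\min(y_1,y_2)}\ll(\epsilon+n^{-1/3}+o(1))H$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $\av{\min(y_1,Y)}\ll1+\epsilon H$. Put $X_0=\sqrt{|d_1|}/2$ and $S=\sum_{a<X_0}r_1(a)/a$. Then $1\le S\le h_1\av{y_1}/X_0$. We claim that
\[
\sum_{a\le X}r_1(a)\ll\frac{XS}{\log|d_1|}\qquad\text{for }X_0/Y\le X<X_0.
\]
Write $a=a'a''$, with $a'$ composed of primes dividing $f_1$ and $a''$ prime to $f_1$. A multiplicative function with $0\le\rho(p^m)\le2$ satisfies $\sum_{a\le x}\rho(a)\ll\frac x{\log x}\sum_{a\le x}\rho(a)/a$ \cite[Theorem 01]{HT}. Applied to the sum over $a''$, this handles the terms with $a'\le\sqrt X$. The other terms contribute
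\[
\ll X^{7/8}\log X\sum_{a'}r_1(a')a'^{-3/4}\ll X^{9/10}.
\]
This proves the claim. So for $1<t\le Y$, the proportion of conjugates with $y_1\ge t$ is $\ll\av{y_1}/(t\log|d_1|)$. Integrating over $t$ finishes Step 1. It remains to treat the conjugates with $y_1,y_2>Y$.

{\bf Step 2.} Let $k_1\ne k_2$. By Tatuzawa's theorem \cite{Tat}, Siegel's lower bound for class numbers is effective with at most one exceptional field. So $h_i\ge\sqrt{|d_i|/Y}\,D^{-o(1)}$ for at least one $i$. At most $\sqrt{|d_i|}\,Y^{-1}D^{o(1)}$ points of discriminant $d_i$ have $y_i>Y$, since their reduced forms satisfy $|b|\le a<\sqrt{|d_i|}/Y$ and $a\mid b^2-d_i$. By \eqref{eq:fibre}, the contribution is at most $\av{y_{3-i}}Y^{-1/2}D^{o(1)}=o(H)$.

{\bf Step 3.} Let $k_1=k_2$, and take $z_1,z_2$ in the standard fundamental domain. Consider first the pairs with $z_1=(Az_2+B)/C$ for some integers $A,B,C$ with $A>0$ and $AC=n$. An isogeny of degree $n$ then factors through the curve of the point $Az_2$, whose imaginary part is $Ay_2=Cy_1\ge\sqrt n\min(y_1,y_2)$.

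There are at most $6$ isogenies of the minimal degree $n$, and they are cyclic. So they factor through at most $6\sigma_0(n)$ curves, and this set of curves is Galois equivariant. Their $j$-invariants have height $O(H+\log n)$, because an isogeny of degree $m$ changes $\hgt(j)$ by $O(1+\log m)$ \cite{Paz}. These pairs therefore contribute $\ll\sigma_0(n)n^{-1/2}(H+\log n)\ll n^{-1/3}H$.

{\bf Step 4.} For a remaining pair, let $a_1,a_2$ be the leading coefficients of the reduced forms. Put $w=v^+$ with $v=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then
\[
g_0(w)=a_1a_2\le R/Y^2,\qquad\min(y_1,y_2)\le\sqrt{R/g_0(w)}.
\]
Each minimal vector of $M$ is orthogonal to a minimal vector of $L^+$, and matrices orthogonal to $v$ are upper triangular. As the pair is not covered by Step 3, $w$ is not proportional to a minimal vector of $M$.

Put $e=e_1(a_1)e_2(a_2)$, so that $e^2$ divides $D$ and $g_0(w)$. The number of pairs in $\Omega$ with given $a_1,a_2$ is at most
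\[
\min\Big\{r_1(a_1)r_2(a_2),\ r_1(a_1)\frac{h_2}{h_0},\ r_2(a_2)\frac{h_1}{h_0}\Big\}\le\min(e,\sqrt{ek})D^{o(1)}.
\]
Up to a factor $D^{o(1)}$, we must thus sum $\min(e,\sqrt{ek})\sqrt{R/g_0(w)}$ over the relevant $w$ in one sublattice from Lemma \ref{lem:sub}.

Off the line of the first reduced basis vector, there are $\ll X/(e\sqrt{|d_0|})$ vectors with $g_0(w)\le X$, for every $X>0$. They contribute $\ll R/(Y\sqrt{|d_0|})$. The line itself occurs only if it contains no minimal vector of $M$, and then $\alpha\ge\sqrt{|d_0|}/2$. Since also $\alpha\ge e^2$, it contributes
\[
\ll\sqrt R\,\min\big(1,\sqrt k\,|d_0|^{-1/8}\big)\log D\le\frac R{\sqrt{|d_0|}}R^{-1/10}\log D.
\]
By \eqref{eq:Omega}, the total contribution to the average is $o(H)$.
\end{proof}

\subsection{Pairs on a Hecke correspondence}

Let $\tau_1=\beta\tau_2$, where $\beta$ is a primitive integer matrix of determinant $n$. Let $X_\beta$ be the modular curve over $\Q$ attached to $\Gamma(2)\cap\beta^{-1}\Gamma(2)\beta$. The functions $\lambda\circ\beta$ and $\lambda$ on it have the same degree $m$. For each $n$, only finitely many such correspondences occur. For a cusp $P$ of $X_\beta$, let $w_1(P),w_2(P)$ be the ramification indices of the two functions. Put
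\[
\mathcal D=\sum_{\lambda(\beta P)=\lambda(P)}\min\big(w_1(P),w_2(P)\big)P.
\]

\begin{lemma}\label{lem:hecke}
One has $\pi\av\mu=\frac{\deg\mathcal D}{2m}H+O_n(1)$. Moreover $\deg\mathcal D\le\frac32m$, with equality for $\beta=\operatorname{diag}(3,1)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the sum of the polar divisors of the two functions. By the Manin--Drinfeld theorem, a positive multiple of $2m\mathcal D-(\deg\mathcal D)\mathcal P$ is the divisor of a modular unit $u$ over $\Q$. Both $u$ and $1/u$ are integral over $\Q[j]$, so $\av{\log|u|}=O_n(1)$. Comparing growth at the cusps gives the first claim.

For $\gamma\in\SL_2(\Z)$, write $\beta\gamma\in\SL_2(\Z)\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)$ with $0\le B<C$. All primitive matrices of this shape occur equally often, and $w_1/w_2=A/C$ at the cusp $\gamma\infty$. There are $C\varphi(e)/e$ of them with given $A$ and $C$, where $e=\gcd(A,C)$. Since $\sum_Pw_2(P)=3m$, summing over all cusps gives
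\[
\deg\mathcal D\le\sum_P\min(w_1,w_2)=6m\,\frac{\sum_{AC=n}\min(A,C)\varphi(e)/e}{\sum_{AC=n}(A+C)\varphi(e)/e}.
\]
For $n=3$ the right side is $\frac32m$. The matrix $\operatorname{diag}(3,1)$ preserves the class of each cusp, so equality holds for it.

For $3\le n\le8$, one checks directly that the right side is at most $\frac32m$. For $n\ge9$, by the terms with $\{A,C\}=\{1,n\}$, it suffices to show that
\[
\sum_{A\mid n,\ \sqrt{n/3}<A\le\sqrt n}(3A-n/A)\le n-3.
\]
If $n\le23$, the sum has at most one term, which is at most $2\sqrt n\le n-3$. If $n\ge24$, comparison with an integral bounds it by $0.46n+2\sqrt n\le n-3$.

For $n=1$, the matrix $\beta\notin\Gamma(2)$ fixes at most one cusp, so $\deg\mathcal D\le1$. For $n=2$, we have $m=2$ and the sum over all cusps is $4$. The map $z\mapsto2z$ sends the equivalent cusps $\infty$ and $\frac12$ to inequivalent ones. So for every $\beta$ of determinant $2$, some cusp is missing from $\mathcal D$, and $\deg\mathcal D\le3$.
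\end{proof}

{\bf Proof of Theorem \ref{thm:size}.} By \eqref{eq:main} and Lemmas \ref{lem:diag} and \ref{lem:cusp},
\[
\mathcal N\ge\big(1-O(\epsilon+n^{-1/3})-o(1)\big)H.
\]
This is at least $(1-\varepsilon)H$ once $\epsilon$ is small and $n$ and $D$ are large. For the finitely many remaining $n$, use Lemma \ref{lem:hecke} in place of Lemma \ref{lem:cusp}. It gives
\[
\mathcal N=\Big(1-\frac{\deg\mathcal D}{2m}+O(\epsilon)+o(1)\Big)H.
\]
Here $1-\frac{\deg\mathcal D}{2m}\ge\frac14$, with equality for the pairs $(3\tau,\tau)$. The pairs with bounded $D$ are absorbed in $C(\varepsilon)$.\qed

{\bf Proof of Corollary \ref{cor:finite}.} Combine Theorem \ref{thm:size} with \eqref{eq:H} and $8\sqrt5<18$. If $\lambda_1-\lambda_2$ is a unit, or if the points do not meet, then $\mathcal N\le0$ by the product formula. So $D$ is effectively bounded.\qed

\section{Appendix: An inequality for Green functions}

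We prove Proposition \ref{prop:ineq}. Represent $z\in Y(2)$ by a vector $P=(A_1,A_2,A_3)$ proportional to $(\lambda(z),1-\lambda(z),-1)$, with $|A_1A_2A_3|=1$. The group $\SL_2(\F_2)$ acts by permuting the coordinates. If $P'$ represents $z'$, then $e^{\ell(z,z')}=|A_kA_l'-A_lA_k'|$ for any $k\ne l$. Put
\[
Z(z,z')=e^{2\ell(z,z')}\|P\|\,\|P'\|.
\]

\begin{lemma}\label{lem:dist}
If $0<Z<8$, then the distance $\delta$ from $z$ to $z'$ in $Y(2)$ satisfies $\delta^{-2}\ge23(\frac1Z-\frac18)$.
\end{lemma}

\begin{proof}
The vector $\Theta=(\theta_4^4,-\theta_3^4,\theta_2^4)$ of Jacobi theta constants is proportional to $P$, and $|d\log(\theta_4^4/\theta_3^4)|=\pi|\theta_2^4\,dz|$. So for any scaling of $P$, the hyperbolic metric is
\[
\frac1{\pi y\|\Theta\|}\cdot\frac{\|P\|\,|A_1\,dA_2-A_2\,dA_1|}{|A_1A_2A_3|}.
\]
The function $y\|\Theta\|$ is $\SL_2(\Z)$-invariant. In the standard fundamental domain $|q|<0.0044$, and the $q$-expansions give
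\begin{align*}
\|\Theta\|^2&=\tfrac12|\theta_3^4+\theta_4^4|^2+\tfrac32|\theta_2|^8\\
&\ge2(1-24.2|q|)^2+384|q|(1-4.1|q|)^2\ge2+260|q|.
\end{align*}
The function $y^2(2+260e^{-2\pi y})$ is convex for $y\ge\sqrt3/2$. At $\sqrt3/2$ it has positive derivative and exceeds $2.34$. Hence $(\pi y\|\Theta\|)^2>23$ everywhere.

Write $A_k'/A_k=e^{\rho_k+i\vartheta_k}$ with $|\vartheta_k|\le\pi$, so that $\sum\rho_k=0$. Rotate $P'$ so that $\sigma=\sum e^{i\vartheta_k}$ is real and non-negative. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Z}
\begin{split}
Z\ge e^{2\ell}\sum_k|A_kA_k'|&=\sum_{k<l}\Big(4\sinh^2\frac{\rho_k-\rho_l}2+4\sin^2\frac{\vartheta_k-\vartheta_l}2\Big)\\
&\ge3\sum\rho_k^2+9-\sigma^2.
\end{split}
\end{equation}
In particular $1<\sigma\le3$. On the path $(1-t)P+tP'$, the $k$-th coordinate has absolute value at least $|A_k|^{1-t}|A_k'|^t\cos(\vartheta_k/2)$. Integrating the metric along this path gives
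\[
\sqrt{23}\,\delta\le\frac{e^\ell(\|P\|+\|P'\|)}{2\prod\cos(\vartheta_k/2)}=\frac{\sqrt Z\cosh(\rho/2)}{\prod\cos(\vartheta_k/2)},\qquad\rho=\log\frac{\|P'\|}{\|P\|}.
\]
Now $\cosh^{-2}(\rho/2)\ge1-\rho^2/4\ge1-\frac38\sum\rho_k^2$, and
\[
\prod\cos^2\frac{\vartheta_k}2\ge1-\sum\sin^2\frac{\vartheta_k}2=\frac{\sigma-1}2\ge1-\frac{9-\sigma^2}8.
\]
By \eqref{eq:Z}, the product of these two lower bounds is at least $1-Z/8$.
\end{proof}

Let $r(\delta)=(\frac{10}3Q_2+\frac{39}{11}Q_4+\frac{70}{33}Q_6)(\cosh\delta)>0$ be the kernel of $G$.

\begin{lemma}\label{lem:kernel}
For $z\ne z'$ one has $Ze^{r(\delta)/4}\ge2.4$.
\end{lemma}

\begin{proof}
We may assume $Z\le2.4$. Put $x=\cosh\delta$ and $t=\log\coth(\delta/2)$. By Lemma \ref{lem:dist}, $e^{2t}\ge4/\delta^2\ge92/Z-11.5$. So $t\ge1.64$, and it suffices to show in this range that
\[
r\ge\psi(t):=4\log\frac{e^{2t}+11.5}{38}.
\]
The function $\psi$ is convex with $\psi'<8$, and $\psi(1.64)<0.01$, $\psi(3.2)<11.13$.

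Legendre's equation reads $d^2Q_n/dt^2=n(n+1)(x^2-1)Q_n$, so $r$ is convex in $t$. Explicitly, with $\Pi$ as in \eqref{eq:Pi},
\[
r=(\Pi(x)-1)\,t-\big(\tfrac{245}8x^5-\tfrac{385}{24}x^3+3x\big).
\]
By convexity, $r$ lies above its asymptote $9t-\frac{211}{12}$, which exceeds $11.21$ at $t=3.2$. This settles $t\ge3.2$. At $x^2=1.02$ we have $t=2.654\ldots$, $r=7.662\ldots$ and $dr/dt=7.08\ldots$. The tangent line at this point exceeds $0.4$ at $t=1.64$ and $11.5$ at $t=3.2$. So it lies above $\psi$ on $[1.64,3.2]$.
\end{proof}

{\bf Proof of Proposition \ref{prop:ineq}.} Let $P,P'$ represent $z_1,z_2$. Put $B=\|P\|\|P'\|$, $\ell_k=\ell(z_1,\gamma^kz_2)$ and $Z_k=e^{2\ell_k}B$. With $\zeta$ a suitable primitive cube root of unity, write $P=u(1,\zeta,\zeta^2)+v(1,\zeta^2,\zeta)$, and similarly for $P'$. Then
\[
\|P\|^2=3(|u|^2+|v|^2),\qquad|u^3+v^3|=1,\qquad e^{\ell_k}=\sqrt3\,|\zeta^kuv'-\zeta^{-k}u'v|.
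\]
Put $s=(|u|^2-|v|^2)/(|u|^2+|v|^2)$, and define $s'$ likewise. Then $2(Z_0+Z_1+Z_2)=B^3(1-ss')$, and
\[
\|P\|^3|s|\le3^{3/2}\big||u|^3-|v|^3\big|\le3^{3/2}.
\]
The three numbers $\zeta^kuv'-\zeta^{-k}u'v$ sum to zero, so $Z_2\le2(Z_0+Z_1)$. Therefore
\[
B^3\le27+6(Z_0+Z_1).
\]

For $k=0,1$, let $\delta_k$ be the distance from $z_1$ to $\gamma^kz_2$ in $Y(2)$, and put $U_k=Z_ke^{r(\delta_k)/4}$. By Lemma \ref{lem:kernel}, $U_k\ge\max(Z_k,2.4)$. Hence
\[
\frac{B^3}{U_0U_1}\le\frac{27}{2.4^2}+\frac{12}{2.4}<\sqrt{96}.
\]
By \eqref{eq:lam}, $\log|j(z_1)-j(z_2)|=8\log2+\sum_\beta\ell(z_1,\beta z_2)$, where $\beta$ runs over $\SL_2(\F_2)$. By the Cauchy--Schwarz inequality, each of the four terms with $\beta\ne1,\gamma$ is at most $\log(B/\sqrt3)$. Also $G\ge r(\delta_0)+r(\delta_1)$. So the left side in Proposition \ref{prop:ineq} is at least
\begin{align*}
&8(\ell_0+\ell_1)+r(\delta_0)+r(\delta_1)-4\log B+\log9-8\log2\\
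&\qquad=4\log\frac{U_0U_1}{B^3}+\log9-8\log2>-18\log2.
\end{align*}
This completes the proof.\qed

\end{document}
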